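\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage{natbib}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\bigskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hq}{\widehat{q}}
\newcommand{\oPi}{\overline{\Pi}}

\begin{document}

\title{Steering, Disclosure, and Platform Revenue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a platform that chooses which seller to advertise and what to disclose about the match, when consumers are privately informed and can buy off the platform. Bergemann and Bonatti (2024) show that efficient steering maximizes revenue under full disclosure. We characterize the optimal campaign when disclosure is a choice, for any number of sellers and any platform size. It ranks sellers by personalized convex scores and, under a regularity condition, censors high values. It earns strictly more than their campaign, by a factor that can be arbitrarily large. Efficient steering is optimal in every market if and only if consumers' beliefs have proportional reversed hazard rates. When the platform can contract with consumers before informing them, a membership plan with efficient steering is optimal among all mechanisms.
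\end{abstract}

\newpage

\section{Introduction}

\subsection{Motivation}

A sponsored listing does two jobs. It selects the seller that a consumer will consider, and it tells her how much she is likely to enjoy the product. A platform controls both, and it has reason to be careful with the second. The consumer can take what she has learned to the seller's own store. The better she is informed, the more this option is worth, and the less sellers will pay to reach her.

\citet{bb24}, henceforth BB, develop a model of this interaction.\footnote{Numbered references to BB are to the April 2023 version, arXiv:2304.07653.} Their main result (Proposition 4) is that the platform maximizes revenue with a managed campaign that sponsors each consumer's best seller. The result takes as given that the listing reveals the match value in full. In their Section 6.4, BB let the platform choose what to reveal. They confirm the optimality of efficient steering in two polar cases: when all consumers shop on the platform, and when consumers have no information of their own. They leave open the case in which both sales channels are active and consumers are privately informed.

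This paper takes up that case, in the setting of their Section 6.4. We ask what the optimal campaign looks like, how much more it earns, and whether it still sends consumers to the seller they like best.

\subsection{Results}

Our main result characterizes the optimal campaign for any number of sellers and any platform size (Proposition \ref{prop:main}). The platform gives each consumer one convex score function per seller and sponsors the seller with the highest score. High values are never revealed. Full disclosure, which is optimal when all consumers use the platform, is thus strictly suboptimal as soon as any positive fraction of them do not.

Under a regularity condition on consumers' expectations, the scores are explicit (Proposition \ref{prop:censor}). The platform reveals values below a personalized cutoff and pools all higher values into one offer per seller. The cutoffs come from a convex program with one variable for each seller. The gain from withholding information is not bounded in general: the campaign of BB can earn an arbitrarily small fraction of the optimal revenue (Proposition \ref{prop:gain}).

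Next, we determine when efficient steering survives. The name of the sponsored seller is itself news about the value of the match, and the platform may misdirect consumers to blunt this news. Efficient steering is optimal for all distributions of expectations and all platform sizes if and only if beliefs have proportional reversed hazard rates. For other natural beliefs, such as the exponential family, it is never optimal (Proposition \ref{prop:steer}).

Finally, we allow the platform to contract with consumers before it informs them. A membership plan with efficient steering and full disclosure is then optimal among all mechanisms. Its revenue has a closed form, and it does not require the platform to observe consumers' beliefs (Proposition \ref{prop:member}).

\subsection{Related Literature}

The model, the role of showrooming, and the argument that holds each seller to its off-platform profit are due to BB. In a related model with single-product firms and fully informed consumers, \citet{bbw23} show that efficient steering with suitable prices attains the profit of vertical integration. \citet{bhm22} study a seller who designs both a menu and the information of initially uninformed buyers, and find that she pools values. Here the menu must also screen consumers whom the platform cannot reach.

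Our scores are a version of the price functions of \citet{dm19} and \citet{dk24}. Duality for persuasion problems is known in great generality from the latter paper. We give a short direct proof of the form we need, in which the price is a maximum of one-dimensional functions. That S-shaped payoffs lead to upper censorship is also known \citep{kmz22}. In our problem the payoff is endogenous and the state is multidimensional, so the shape must be derived and the pools of different sellers compete for the same consumers. The link between proportional reversed hazard rates and the independence of a maximum from its index is classical; see \citet{flmw18}.

Several papers explain why an intermediary may misdirect consumers. The motive is a difference in revenue across sellers in \citet{hj11} and \citet{bjs26}, and lower prices for consumers in \citet{li26}. Our sellers are symmetric and pay fixed budgets, and the motive is to conceal information. The membership plan builds on two familiar ideas. Information released after contracting need not earn rents \citep{es07}, and payments can be conditioned on signals observed ex post \citep{rs88}.

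\section{Model}\label{sec:model}

\paragraph{Sellers and Consumers}
There are $J\geq 2$ sellers, each of which can supply quality $q$ at cost $q^2/2$. A consumer with values $\theta=(\theta_1,\dots,\theta_J)\in[0,1]^J$ obtains $\theta_jq-p$ when she buys quality $q$ from seller $j$ at price $p\geq0$. She buys at most once. Consumers have unit mass, and a fraction $\lambda\in(0,1)$ of them use the platform. We write $\theta^*=\max_j\theta_j$, and $j^*$ for the seller that attains the maximum.

\paragraph{Information}
Each consumer privately holds expectations $m=(m_1,\dots,m_J)$. The pairs $(m_j,\theta_j)$ are i.i.d., with $\E[\theta_j\mid m_j]=m_j$. The distribution $G$ of $m_j$ has a density $g$ that is positive and continuously differentiable on $(0,1]$. The consumer's \emph{belief} $F(\theta_j\mid m_j)$ has a density $f(\theta_j\mid m_j)$ that is positive and jointly continuous on $(0,1)^2$. The marginal distribution of $\theta_j$ is $F$. The highest expectation $m^*=\max_jm_j$ has distribution $H=G^J$ and density $h$.

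\paragraph{On Platform}
The platform observes $(m,\theta)$. A \emph{campaign} consists of a budget requested from each seller, targeting categories on which participating sellers can condition their offers, and a rule that selects one sponsored offer and one message for each consumer. The rule may be random and may depend on $(m,\theta)$ and on the sellers' submissions. A campaign \emph{steers efficiently} if it sponsors $j^*$ with probability one. The \emph{baseline campaign} of BB steers efficiently and reveals $\theta^*$.

\paragraph{Off Platform}
Each seller posts a menu of qualities and prices, which a consumer sees only by visiting. As in \citet{di71}, one visit is free and further visits are costly. The free visit goes to a seller with the highest expected value, with ties resolved in favor of the sponsored seller. On-platform consumers make this visit after seeing the listing and before deciding whether to accept it.

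\paragraph{Timing and Equilibrium}
The platform commits to a campaign. Sellers then simultaneously decide whether to pay the budget and choose their offers and menus. Finally, consumers shop. As in BB, we study symmetric perfect Bayesian equilibria: all sellers post the same menu, and a consumer who finds an unexpected menu believes that all sellers post it. An \emph{optimal campaign} is a campaign, together with such an equilibrium, that maximizes the platform's revenue.

\paragraph{Discussion}
The assumption that the platform observes $m$ is the one made in Section 6.4 of BB. We drop it in Section \ref{sec:member}. Under full disclosure only the marginals $F$ and $G$ matter, but partial disclosure requires us to specify beliefs. Two examples are the \emph{power family} $F(\theta_j\mid m_j)=\theta_j^{m_j/(1-m_j)}$ and the \emph{exponential family}, in which $f(\theta_j\mid m_j)$ is proportional to $e^{\beta\theta_j}$ and $\beta$ is chosen to make the mean equal to $m_j$.

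\section{A First Example: Single Seller}

We first step outside these assumptions to illustrate the forces at work. There is one seller, $\theta\in\{0,1\}$, $m$ is uniform, and $\lambda=1/2$. Let $x$ be the posterior mean of an on-platform consumer. The seller offers her quality $x$ and matches the rent she could obtain off the platform. In both cases below, the best off-platform quality for type $z$ is $\hq(z)=\max\{0,\,2z-1-\Pr(x>z)\}$, and total profit is
\[
\frac14\,\E[x^2]+\frac14\int_0^1\hq(z)^2\dd z .
\]
Under full disclosure, $\Pr(x>z)=1/2$ and profit is $25/192\approx0.1302$.

Suppose instead that consumers with $m\geq0.9$ learn nothing, while all others are moved to a posterior mean of either $0$ or $0.9$. Then $\hq(z)=\max\{0,2z-1.55\}$ below $0.9$ and $\hq(z)=3z-2$ above. Profit rises to about $0.1326$. Near the top, quality is almost undistorted, so a higher value adds almost as much to rent as to surplus. Creating very optimistic consumers is therefore wasteful.

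A second seller adds a new consideration. Fix the menus, and suppose that the profit $\pi(x)$ from an on-platform consumer is strictly concave on $[a,b]$. Consider a consumer who knows that $\theta_2=a+\varepsilon$ and thinks that $\theta_1$ is equally likely to be $a$ or $b$. Efficient steering reveals $\theta_1$ through the name of the sponsored seller and yields $\frac12\pi(a+\varepsilon)+\frac12\pi(b)$. Always sponsoring seller 1 yields $\pi(\frac{a+b}{2})$, which is larger for small $\varepsilon$.

\section{Product Lines and Scores}\label{sec:tools}

\subsection{The Platform's Problem}

An off-platform menu is described by a nonnegative, nondecreasing quality schedule $\hq$, with rent $U(z)=\int_0^z\hq(t)\dd t$. The profit per off-platform consumer is
\[
P(\hq)=\int_0^1\left(z\hq(z)-\hq(z)^2/2-U(z)\right)\mathrm{d}H(z).
\]
An on-platform consumer whose highest posterior mean is $x$ generates surplus of at most $x^2/2$ and can secure $U(x)$. The most that can be earned from her is
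\[
\pi(x)=x^2/2-U(x).
\]

\begin{definition}[Policy]\quad\newline
A policy is a joint distribution of $(m,\theta)$, a sponsored seller $i$, and a vector $X$ of posterior means, such that $(m,\theta)$ has its given distribution, $\E[\theta\mid m,i,X]=X$, and $X_i=\max_jX_j$. We write $x=X_i$ and let $K$ be the distribution of $x$.
\end{definition}

The joint profit of the platform and the sellers is then at most
\[
\Pi(\hq,K)=(1-\lambda)P(\hq)+\lambda\int_0^1\pi(x)\dd K(x).
\]
Let $\hq_0$ be the \citet{mr78} menu, which maximizes $P$, and let $\pi_0$ be the associated function $\pi$. Each seller can secure $\oPi/J$, where $\oPi=(1-\lambda)P(\hq_0)$. Define
\begin{equation}\label{eq:program}
R^*=\max_{\text{menus, policies}}\Pi(\hq,K)-\oPi,
\qquad
R^B=\max_{\text{menus}}\Pi(\hq,F^J)-\oPi .
\end{equation}
The baseline campaign earns $R^B$ (BB, Propositions 3 and 4). We study the two choices in $R^*$ in turn. All proofs are in the Appendix.

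\subsection{Off-Platform Menus}

Given $K$, define the virtual value
\begin{equation}\label{eq:phi}
\phi_K(z)=z-\frac{1-(1-\lambda)H(z)-\lambda K(z)}{(1-\lambda)h(z)},
\end{equation}
and let $\overline{\phi}_K$ be its ironed version with respect to $H$ \citep{my81}. We call $G$ \emph{regular} if $zh(z)$ is nondecreasing. This holds if $g$ is nondecreasing, and if $G(z)=z^a$ for any $a>0$. It also holds for all large $J$ whenever $g$ is positive and continuously differentiable on $[0,1]$.\footnote{In that case $zh'/h=(J-1)zg/G+zg'/g\geq(J-1)\min g/\max g-\max|g'/g|$.}

We call $\pi$ \emph{S-shaped} with threshold $\tau\in(0,1)$ if $\pi(z)=z^2/2$ on $[0,\tau]$, $\pi$ is strictly concave on $[\tau,1]$, and $\pi'(1-)=0$.

\begin{lemma}[Menus]\label{lem:menu}\quad\newline
Let $K$ have no atom at $1$, and let $\lambda\in[0,1)$. The menu that maximizes $\Pi(\cdot,K)$ is unique almost everywhere and is given by
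\begin{equation}\label{eq:menu}
\hq=\max\{0,\overline{\phi}_K\}.
\end{equation}
\begin{enumerate}
\item We have $\hq(z)<z$ on $(0,1)$, so $\pi$ is strictly increasing and $1$-Lipschitz.
\item There is $z_1<1$ such that $\pi$ is strictly concave on $[z_1,1]$, and $\pi'(1-)=0$.
\item If $G$ is regular, then $\hq=\max\{0,\phi_K\}$ and $\pi$ is S-shaped.
\item As $\lambda\to0$, $\pi$ converges to $\pi_0$, uniformly in $z$ and $K$.
\end{enumerate}
\end{lemma}

Formula \eqref{eq:menu} is that of BB, with $K$ in place of $F^J$. What matters for us is that parts 2 and 3 hold for \emph{every} $K$. We therefore know the shape of the platform's payoff before we know what it discloses.

\subsection{Scores}

Now fix a menu and a consumer $m\in(0,1)^J$, and let $W(m)$ be the highest value of $\E[\pi(x)\mid m]$ over policies for this consumer. A \emph{score} is a convex, nondecreasing, $1$-Lipschitz function $y\geq\pi$ on $[0,1]$.

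\begin{lemma}[Scores]\label{lem:score}\quad\newline
If $\pi$ is nondecreasing and $1$-Lipschitz, then
\begin{equation}\label{eq:dual}
W(m)=\min_{\text{scores }y_1,\dots,y_J}\E\Big[\max_jy_j(\theta_j)\,\Big|\,m\Big].
\end{equation}
A policy and a profile of scores are both optimal if and only if, almost surely:
\begin{enumerate}
\item[(S1)] the sponsored seller has the highest score, $y_i(\theta_i)=\max_jy_j(\theta_j)$;
\item[(S2)] $y_i(x)=\pi(x)$;
\item[(S3)] $y_i$ is affine on the convex hull of the support of $\theta_i$ given $(m,i,x)$.
\end{enumerate}
The same holds for $J=1$ and any prior on $[0,1]$.
\end{lemma}

The score $y_j(\theta_j)$ is the shadow value of sending the consumer to seller $j$. It can exceed $\pi(\theta_j)$, because the consumer can be pooled with others.

\section{Optimal Managed Campaign}\label{sec:main}

\subsection{Characterization}

\begin{proposition}[Optimal Campaign]\label{prop:main}\quad\newline
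For every $J\geq2$ and $\lambda\in(0,1)$, an optimal campaign exists and earns $R^*$. Every optimal campaign has the following properties.
\begin{enumerate}
\item The off-platform menu is \eqref{eq:menu}, where $K$ is the distribution induced by the campaign. Each on-platform consumer buys the sponsored product, of quality $x$, at price $x^2-U(x)$.
\item For almost every $m$, steering and disclosure satisfy (S1)--(S3) for scores that solve \eqref{eq:dual}.
\item There is $z_1<1$ such that, for almost every $m$, each seller is sponsored with at most one quality in $[z_1,1]$.
\end{enumerate}
In particular, $R^*>R^B$.
\end{proposition}

Part 3 follows because a convex score can touch a strictly concave payoff only once. It contrasts with both polar cases in BB. When $\lambda=1$, no off-platform menu is needed and all values are revealed (their Proposition 8). When consumers are uninformed, the menu has one item and the platform pools an interval around the prior mean (their Proposition 9). With dispersed expectations, the menu offers nearly efficient quality near the top, and the highest values are always concealed.

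\subsection{Censorship}

When $\pi$ is S-shaped, each score is determined by one number. For a slope $s\in[0,\tau]$, let
\[
b(s)=\max_{z\in[\tau,1]}\,[\pi(z)-sz],
\]
and let $\xi(s)$ be the maximizer. The line $sz+b(s)$ touches the concave part of $\pi$ at $\xi(s)$, and it lies weakly above $\pi$ from the cutoff
\[
c(s)=\max\Big\{0,\;s-\sqrt{s^2+2b(s)}\Big\}
\]
onward. Define
\begin{equation}\label{eq:ys}
y_s(z)=\max\{\pi(z),\,sz+b(s)\}=
\begin{cases}
z^2/2, & z<c(s),\\
sz+b(s), & z\geq c(s),
\end{cases}
\end{equation}
and $D(s_1,\dots,s_J;m)=\E[\max_jy_{s_j}(\theta_j)\mid m]$. Because $b$ is convex, $D$ is convex in the slopes.

\begin{proposition}[Personalized Censorship]\label{prop:censor}\quad\newline
Suppose $G$ is regular. In every optimal campaign, $\pi$ is S-shaped. For almost every $m$, and for any minimizer $(s_1,\dots,s_J)$ of $D(\cdot\,;m)$ on $[0,\tau]^J$, the following hold almost surely.
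\begin{enumerate}
\item The platform sponsors the seller $i$ that maximizes $y_{s_j}(\theta_j)$.
\item If $\theta_i<c(s_i)$, the consumer learns $\theta_i$ and receives no rent. Otherwise her posterior mean is $\xi(s_i)$. Moreover, $c(s_i)<\tau\leq\xi(s_i)$.
\end{enumerate}
The optimal menus are the maximizers of $(1-\lambda)P(\hq)+\lambda\,\E[\min_sD(s;m)]$ among menus with S-shaped $\pi$.
\end{proposition}

Thus a consumer learns her exact value only if it is too low for her to buy off the platform. For all higher values, each seller shows her a single product. No condition on beliefs beyond those of Section \ref{sec:model} is needed.

The proposition also shows how consumers are misdirected. If $s_1<s_2$, then seller 1 has the weakly higher pooled value, and the lines of the two sellers cross once. Below the crossing point, the platform favors seller 1, and above it, seller 2. It adds mediocre matches to the better pool and excellent matches to the worse pool, which draws the two posterior means together.

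\subsection{Platform Revenue}

The strict gain in Proposition \ref{prop:main} can be large.

\begin{proposition}[Gains from Withholding Information]\label{prop:gain}\quad\newline
For every $J\geq2$ and $\delta>0$, there are $G$, beliefs, and $\lambda$ such that $R^B<\delta R^*$.
\end{proposition}

The proof uses a market in which consumers expect modest values but occasionally have very high ones. The off-platform menu is priced for modest values. Disclosure then hands most of the surplus from a high value to the consumer, and destroys the profit from everyone else.

\section{Efficient Steering}

\subsection{The Role of Beliefs}

Let $\rho(\theta_j\mid m_j)=f(\theta_j\mid m_j)/F(\theta_j\mid m_j)$ be the reversed hazard rate. Beliefs have \emph{proportional reversed hazard rates} if $\rho(\cdot\mid m')/\rho(\cdot\mid m'')$ is constant for all $m',m''\in(0,1)$. Equivalently, all beliefs are powers of a single distribution function. In the next result, we hold beliefs and $J$ fixed and vary the market $(G,\lambda)$.

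\begin{proposition}[Optimality of Efficient Steering]\label{prop:steer}\strut
\begin{enumerate}
\item If beliefs have proportional reversed hazard rates, then for all $G$ and $\lambda$, every optimal campaign steers efficiently.
\item If they do not, then there is a $G$ such that, for all sufficiently small $\lambda$, no optimal campaign steers efficiently.
\item If $\rho(\cdot\mid m')/\rho(\cdot\mid m'')$ is strictly monotone whenever $m'\neq m''$, then for all $G$ and $\lambda$, no optimal campaign steers efficiently. If $G$ is also regular, almost every type $m$ is sent to a seller other than $j^*$ with positive probability.
\end{enumerate}
\end{proposition}

With proportional reversed hazard rates, the identity of the best seller is independent of the best value. The platform can then name $j^*$ without disclosing anything about $\theta^*$. Part 1 extends the steering result of BB to optimal disclosure with privately informed consumers. Part 2 shows that no larger class of beliefs admits such an extension.

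The power family falls under part 1. The exponential family falls under part 3, because $\partial\ln\rho/\partial\theta_j=-\beta/(e^{\beta\theta_j}-1)$ is strictly increasing in $\beta$. Both families are ordered by likelihood ratio, so that familiar condition does not settle the question.

\subsection{Membership}\label{sec:member}

The distortions above arise because the consumer is informed before she commits to anything. Suppose now that the platform can exchange messages and payments with her before she searches or sees a listing, and that its contracts with sellers can specify their off-platform menus. Call any such arrangement a \emph{general mechanism}. Consumers and sellers may decline to take part, and we continue to consider symmetric equilibria.

Let $\hq^{**}$ be the menu \eqref{eq:menu} for $K=H$. When $G$ is regular,
\[
\hq^{**}(z)=\max\left\{0,\;z-\frac{1-H(z)}{(1-\lambda)h(z)}\right\}.
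\]

\begin{definition}[Membership Plan]\strut
\begin{enumerate}
\item Each seller agrees to post $\hq^{**}$ and to supply the platform at cost, in return for a lump sum that brings its profit to $\oPi/J$.
\item The consumer pays a deposit of $2$. She names a seller $j$ and an item $(q,p)$ of the menu $\hq^{**}$, possibly $(0,0)$.
\item The platform reveals $\theta$. If $v$ is her highest value among participating sellers, it offers her quality $v$ from that seller at the price $v^2-(\theta_jq-p)$, less the deposit. She forfeits the deposit if she declines.
\end{enumerate}
\end{definition}

\begin{proposition}[Optimal General Mechanism]\label{prop:member}\quad\newline
The membership plan maximizes revenue among all general mechanisms, including those that condition on $m$. It earns
\[
R^{**}=\frac{\lambda}{2}\,\E\big[(\theta^*)^2\big]+\frac{1-\lambda}{2}\int_0^1\big(\hq^{**}(z)^2-\hq_0(z)^2\big)\dd H(z)\;>\;R^*.
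\]
\end{proposition}

The consumer names the item she would have bought without the platform. The platform guarantees her the realized utility of that item, delivers the efficient product instead, and keeps the difference. Her incentives are the same as off the platform, so the platform needs to know neither $m$ nor the beliefs associated with it.

\section{Conclusion}

When a platform controls disclosure, the revenue-maximizing campaign conceals the best matches. It also misdirects consumers, unless their beliefs take a special form. Both distortions serve to limit showrooming, and both disappear when consumers can commit before they learn.

Two questions remain open. First, we characterize the optimal menu through a first-order condition and a variational problem. We do not show that the menu is unique, or that parts 1 and 2 of Proposition \ref{prop:main} are sufficient for optimality. Second, we do not solve the case in which the platform can neither observe $m$ nor collect a deposit. Our results place its revenue in that case between $R^B$ and $R^*$.

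\newpage
\section*{Appendix}

Derivatives of $\pi$ and $U$ are right derivatives.\bigskip

\begin{proof}[Proof of Lemma \ref{lem:menu}]
Let $N=1-H+\frac{\lambda}{1-\lambda}(1-K)$ and $\psi=N/h$, so that $\phi:=\phi_K=z-\psi$. Capping $\hq$ at $1$ weakly raises $\Pi$, so we may consider bounded menus. Integration by parts gives
\begin{equation}\label{eq:virtual}
\Pi(\hq,K)=\lambda\int\frac{z^2}{2}\dd K+(1-\lambda)\int\Big(\phi\hq-\frac{\hq^{\,2}}{2}\Big)\dd H .
\end{equation}
Let $\Phi(u)=\int_0^{H^{-1}(u)}\phi\dd H$, and let $\overline{\Phi}$ be its greatest convex minorant. By definition, $\overline{\phi}(z)$ is the right derivative of $\overline{\Phi}$ at $H(z)$. For any menu,
\[
\int(\phi-\overline{\phi})\hq\dd H=-\int(\Phi-\overline{\Phi})(H(z))\dd\hq(z)\leq0 .
\]
Equality holds for \eqref{eq:menu}, which is locally constant where $\Phi>\overline{\Phi}$. This menu also maximizes $\overline{\phi}q-q^2/2$ pointwise over $q\geq0$. It is therefore optimal, and unique by strict concavity. At the optimum, the last integral in \eqref{eq:virtual} equals $\int\hq^{\,2}/2\dd H$.

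\emph{Part 1.} Let $z\in(0,1)$. If $\Phi=\overline{\Phi}$ at $H(z)$, then $\overline{\phi}(z)\leq\phi(z)<z$. Otherwise, let $H(a)$ be the last point of contact below $H(z)$. Then $\overline{\phi}(z)$ is at most the $H$-average of $\phi$ on $[a,z]$, which is below $z$. Hence $\pi'=z-\hq\in(0,z]$.

\emph{Part 2.} On $[1/2,1]$, the density $h$ lies between positive constants $\underline{h}$ and $\overline{h}$, and $1/h$ has a Lipschitz constant $L$. For $1/2\leq z<z'<1$,
\[
\psi(z)-\psi(z')=\frac{N(z)-N(z')}{h(z)}+N(z')\Big(\frac1{h(z)}-\frac1{h(z')}\Big)
\geq\big(\underline{h}/\overline{h}-LN(z')\big)(z'-z).
\]
Since $N(1-)=0$, the function $\psi$ decreases strictly to zero on some interval $[z_0,1)$. Choose $z_1\in(z_0,1)$ with $\phi(z_1)>z_0$. For $z\geq z_1$, we have $\phi(t)\leq\phi(z)$ for all $t<z$ and $\phi(t)\geq\phi(z)$ for all $t>z$. So $\Phi$ has a supporting line at $H(z)$, and there is no ironing on $[z_1,1)$. On this interval $\pi'=\psi$.

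\emph{Part 3.} The function $h\phi=zh-N$ is strictly increasing, right-continuous, and positive near $1$. It is negative near $0$, because $zh(z)$ is monotone and $h$ is integrable, so that $zh(z)\to0$. Let $\tau\in(0,1)$ be the point where it changes sign. For $\tau\leq z<z'<1$,
\[
N(z)-N(z')\geq\int_z^{z'}h(t)\dd t\geq zh(z)\ln(z'/z)\geq N(z)\ln(z'/z).
\]
Since $1-\ln t<1/t$ for $t>1$, we get $N(z')<N(z)\,z/z'$. Regularity gives $h(z')\geq h(z)\,z/z'$, so $\psi(z')<\psi(z)$. The pointwise maximizer $\max\{0,\phi\}$ is thus nondecreasing, hence optimal. We have $\pi'=z$ below $\tau$ and $\pi'=\psi$ above.

\emph{Part 4.} Both $\pi$ and $\pi_0$ lie in $[0,1/2]$, so optimality of $\hq$ gives $P(\hq_0)-P(\hq)\leq\lambda/(2(1-\lambda))$. Because $P$ is quadratic and $\hq_0$ maximizes it on a convex set, $P(\hq_0)-P(\hq)\geq\frac12\int(\hq-\hq_0)^2\dd H$. The menus are bounded by $1$ and $h>0$ on $(0,1]$. Hence $\int_0^1|\hq-\hq_0|\dd z\to0$, uniformly in $K$.
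\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:score}]
All expectations are conditional on $m$. A policy is a distribution of $(\theta,i,X)$ on a compact set, with a fixed marginal for $\theta$, such that $\E[(\theta-X)\varphi(i,X)]=0$ for all continuous $\varphi$. These distributions form a weakly compact set, so $W(m)$ is attained. For any policy and any scores,
\begin{equation}\label{eq:weak}
\E[\pi(x)]\leq\E[y_i(x)]\leq\E[y_i(\theta_i)]\leq\E\big[\max_jy_j(\theta_j)\big].
\end{equation}
The second step is Jensen's inequality. The three inequalities are tight if and only if (S2), (S3), and (S1) hold, respectively. It remains to find scores for which the last term is at most $W(m)$.

Let $A_n=\{0,1/n,\dots,1\}$. Consider rules $\gamma$ that assign to each $\theta$ a lottery over pairs $(j,a)\in\{1,\dots,J\}\times A_n$. For an array of slopes $s_{ja}\in[0,1]$, put
\[
\mathcal{L}(\gamma,s)=\E_\gamma\big[\pi(a)+s_{ja}(\theta_j-a)\big].
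\]
Suppose the consumer observes $(j,a)$, forms the posterior mean $X$, and is shown a seller with the highest coordinate of $X$. This defines a policy, whose payoff is at least
\[
\pi(X_j)\geq\pi(a)-\max\{0,a-X_j\}=\min_{t\in[0,1]}\big[\pi(a)+t(X_j-a)\big].
\]
Thus $W(m)\geq\min_s\mathcal{L}(\gamma,s)$ for every $\gamma$. The function $\mathcal{L}$ is affine in each argument and depends on $\gamma$ only through finitely many bounded moments. By the finite-dimensional minimax theorem, there is an array $s$ such that
\[
W(m)\geq\sup_\gamma\mathcal{L}(\gamma,s)=\E\big[\max_jy^n_j(\theta_j)\big],
\qquad
y^n_j(z):=\max_{a\in A_n}\big[\pi(a)+s_{ja}(z-a)\big].
\]
The functions $y_j^n$ are convex, nondecreasing, $1$-Lipschitz, and uniformly bounded, and $y_j^n\geq\pi$ on $A_n$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to the required scores. The argument uses no property of the prior and applies to $J=1$.
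\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
\emph{Step 1: Upper bound.} Take any campaign and symmetric equilibrium, with menu $\hq$. Off-platform consumers yield $(1-\lambda)P(\hq)$. Let $X$ be the posterior mean of an on-platform consumer after she sees the listing, and let $x=\max_jX_j$. Her purchase generates expected surplus of at most $x^2/2$, and her free visit guarantees her $U(x)$. Joint profit is thus at most $\Pi(\hq,K)$, where $K$ comes from a policy.

A seller can refuse the budget and post $\hq_0$. Off-platform consumers with $m_j=m^*$ still visit it, and by symmetric beliefs they search no further. No item chosen from this menu makes a loss, since its margin $\pi_0-(\pi_0')^2/2$ is zero for the lowest type and nondecreasing when $\hq_0(z)\leq z$. The seller therefore earns at least $\oPi/J$, and revenue is at most $R^*$.

\emph{Step 2: Existence of a solution to \eqref{eq:program}.} We may cap menus at $1$. By Helly's theorem, every sequence of such menus has a subsequence that converges almost everywhere. Along it, $P$ converges and $\pi$ converges uniformly. Policies form a weakly compact set, as in Lemma \ref{lem:score}. Hence the maximum is attained.

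\emph{Step 3: Properties of solutions.} Take any solution. Since $0<\theta_i<1$ almost surely, $0<x<1$ almost surely. So Lemma \ref{lem:menu} applies, and the menu is \eqref{eq:menu}.

By Scheff\'e's lemma, the prior of consumer $m$ is continuous in $m\in(0,1)^J$. The correspondence from $m$ to her policies thus has a closed graph and nonempty values in a compact metric space. By the measurable maximum theorem \citep[Theorems 18.19 and 18.20]{ab06}, a continuous objective has a measurable selection of maximizers on such a correspondence. The solution must therefore attain $W(m)$ for almost every $m$, and Lemma \ref{lem:score} gives (S1)--(S3).

A convex function $y_j\geq\pi$ cannot equal $\pi$ at two points of $[z_1,1]$, because it would lie strictly below $\pi$ between them. With (S2), this gives part 3. Under the baseline policy, $x=\theta^*$ has a positive density on $(0,1)$ given $(m,i)$. So that policy is not part of any solution, and $R^*>R^B$.

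Finally, for almost every $m$, no seller $j$ is sponsored with probability one. Otherwise, (S1) and full support would give $y_j(0)\geq y_k(1)\geq\pi(1)$ for $k\neq j$. Then $W(m)\geq\pi(1)$, which is impossible because $x<1$ and $\pi$ is strictly increasing.

\emph{Step 4: Implementation.} Average a solution's policy over all relabelings of the sellers. The result is a policy with the same $K$, in which $i$ is uniform and independent of $x$. The platform requests $R^*/J$ from each seller; this is nonnegative because $\Pi(\hq_0,K)\geq\oPi$. If all pay, it draws $(i,X)$ from the policy, reports the draw to the consumer, and lets seller $i$ condition its offer on $x$ alone. If seller $j$ alone refuses, the platform draws $(i,X)$ from the policy's distribution conditional on $m$ and on $i\neq j$, independently of $\theta$. This is well defined by Step 3. The rule is arbitrary if several sellers refuse.

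Suppose all sellers pay, post $\hq$, and offer quality $x$ at price $x^2-U(x)$. Consumers are willing to accept, and each seller earns $\Pi(\hq,K)/J-R^*/J=\oPi/J$. A seller that pays but deviates to a menu $\hq'$ and to any offers is visited by the same consumers, who see $\hq'$ for free. By the bound in Step 1, its gross profit is at most $\Pi(\hq',K)/J\leq\Pi(\hq,K)/J$. If a seller refuses, consumers see only listings that occur in equilibrium, so none of the on-platform consumers visits it. It earns at most $\oPi/J$. Hence this is an equilibrium, with revenue $R^*$.

\emph{Step 5: All optimal campaigns.} In an optimal campaign, every bound in Step 1 is tight. The menu and the distribution $K$ solve \eqref{eq:program}. The consumer buys quality $x$ from a seller with $X_j=x$ and obtains exactly $U(x)$. An off-platform item with these properties would make $x$ a subgradient of $U$ at $x$, contrary to $\hq(x)<x$. So she buys the sponsored product, and Step 3 applies to the policy that the campaign induces.
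\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:censor}]
By Proposition \ref{prop:main} and Lemma \ref{lem:menu}, the optimal $\pi$ is S-shaped. We fix any S-shaped $\pi$ that comes from a menu, fix $m$, and show that the optimal policies are as described and that $W(m)=\min_sD(s;m)$. The proposition then follows.

\emph{Step 1: The functions $y_s$.} By strict concavity, $\xi$ is single-valued and continuous, and $b'=-\xi$. Also $\xi(0)=1$, and $\xi(\tau)=c(\tau)=\tau$ because $\pi'\leq\tau$. Since $b(s)\geq\tau^2/2-s\tau$, the line $sz+b(s)$ meets the parabola $z^2/2$ at a lower root that is at most $s$ and an upper root that is at least $\tau$. This gives \eqref{eq:ys} and shows that $y_s$ is a score. It equals $\pi$ only within $[0,c(s)]\cup\{\xi(s)\}$. We have $y_0\equiv\pi(1)$. For $s>0$, the score $y_s$ is strictly increasing and $y_s(0)<\pi(1)<y_s(1)$, where the last inequality uses $\pi'(1-)=0$.

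\emph{Step 2: Minimizers are interior.} The function $D$ is continuous, so it has a minimizer. Its integrand is $1$-Lipschitz in each slope, so we may differentiate under the expectation. Suppose $Z=\{j:s_j=0\}$ is nonempty, and raise all slopes in $Z$ together. The right derivative of $y_s(\theta_j)$ at $s=0$ is $\theta_j-1<0$. So the derivative of the integrand is nonpositive. It is negative when all values outside $Z$ are near zero, an event of positive probability. This contradicts minimality.

Hence all slopes are positive, and ties between scores have probability zero. Let $A_j$ be the event that $j$ has the highest score and $\theta_j>c(s_j)$. It has positive probability, since it occurs when $\theta_j$ is near $1$ and the other values are near $0$. We have
\[
\frac{\partial D}{\partial s_j}=\E\big[(\theta_j-\xi(s_j))\mathbf{1}_{A_j}\mid m\big].
\]
At $s_j=\tau$ this is positive, so $s_j<\tau$. It follows that $\E[\theta_j\mid A_j,m]=\xi(s_j)$ and $c(s_j)\leq s_j<\tau\leq\xi(s_j)$.

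\emph{Step 3: Optimality.} Name the seller $i$ with the highest score. Reveal $\theta_i$ if it is at most $c(s_i)$, and otherwise report only that it exceeds the cutoff. Let $X$ be the resulting posterior mean. By Step 2, $X_i=\xi(s_i)$ on $A_i$. Since $y_{s_i}$ is affine above the cutoff, $\E[\pi(X_i)\mid m]=D(s;m)$. By \eqref{eq:weak},
\[
D(s;m)\geq W(m)\geq\E\big[\pi(\max_jX_j)\mid m\big]\geq\E[\pi(X_i)\mid m]=D(s;m).
\]
As $\pi$ is strictly increasing, $X_i=\max_jX_j$ almost surely. So this rule is an optimal policy, and the scores $y_{s_j}$ are optimal.

\emph{Step 4: Uniqueness.} Every optimal policy satisfies (S1)--(S3) with these scores. Condition (S1) determines $i$. By (S2), either $x\leq c(s_i)$ or $x=\xi(s_i)$. No point of $[0,c(s_i)]$ is interior to an interval on which $y_{s_i}$ is affine, so in the first case (S3) gives $\theta_i=x$. In the second case, (S3) gives $\theta_i\geq c(s_i)$. Finally, $U=0$ below $\tau$.
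\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gain}]
For $a\in(0,1/2]$, let $h(z)$ be proportional to $ze^{-z^2/(2a^2)}$ on $[0,1]$, and let $G=H^{1/J}$. Then
\[
\frac{1-H(z)}{h(z)}=\frac{a^2}{z}\Big(1-e^{-(1-z^2)/(2a^2)}\Big)
\]
is strictly decreasing, and $\pi_0'$ is the minimum of this function and $z$. The function exceeds $a/2$ at $z=a/2$ and is at most $a^2/z$. Therefore
\[
\pi_0(a/2)=a^2/8,\qquad\pi_0(1)\leq a^2\big(\tfrac12+\ln\tfrac1a\big).
\]
Also, $H(a/2)\leq(1-e^{-1/8})/(1-e^{-2})<1/2$, and $\E[m_1]\leq\int_0^\infty e^{-z^2/(2a^2)}\dd z\leq2a$.

The menu $\hq_0$ and the policy $X=m$ are feasible in \eqref{eq:program}. Hence $R^*\geq\lambda\E[\pi_0(m^*)]\geq\lambda a^2/16$. If $\pi^B$ comes from the baseline menu, then $R^B\leq\lambda\E[\pi^B(\theta^*)]$, because that menu earns at most $P(\hq_0)$ off the platform. By Lemma \ref{lem:menu},
\[
\limsup_{\lambda\to0}R^B/\lambda\leq\E[\pi_0(\theta^*)]\leq J\,\E[\pi_0(\theta_1)].
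\]
Let beliefs be Beta with parameters $\varepsilon m_j$ and $\varepsilon(1-m_j)$. As $\varepsilon\to0$, they converge to the distribution on $\{0,1\}$ with mean $m_j$, so $\E[\pi_0(\theta_1)]\to\pi_0(1)\E[m_1]$. Thus
\[
\limsup_{\varepsilon\to0}\,\limsup_{\lambda\to0}\,R^B/R^*\leq32Ja\big(\tfrac12+\ln\tfrac1a\big),
\]
which is below $\delta$ for small $a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:steer}]
We use two observations. First, given $m$, the joint density of $(j^*,\theta^*)$ at $(j,t)$ is
\begin{equation}\label{eq:joint}
\rho(t\mid m_j)\prod_{k=1}^JF(t\mid m_k).
\end{equation}
Second, if an optimal policy steers consumer $m$ efficiently, then her optimal scores all coincide. Indeed, (S1), full support, and continuity give $y_j(t)\geq y_k(t')$ whenever $t\geq t'$ and $j\neq k$.

\emph{Part 1.} Fix an optimal menu and $m$. By \eqref{eq:joint}, $j^*$ and $\theta^*$ are independent. Apply Lemma \ref{lem:score} with $J=1$ to the distribution of $\theta^*$. This gives a signal about $\theta^*$, with posterior mean $x$, and a score $y$ such that $\E[\pi(x)]=\E[y(\theta^*)]$. Now sponsor $j^*$ and send this signal. By independence, the posterior mean of $\theta_{j^*}=\theta^*$ is still $x$, and no other seller has a higher one. By \eqref{eq:weak}, the scores $(y,\dots,y)$ are optimal.

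We claim that $y$ is strictly increasing. If not, it is constant on a maximal interval $[0,a]$ with $a>0$. For $z<a$ we have $y(z)=y(a)\geq\pi(a)>\pi(z)$, so (S2) gives $x\geq a$ almost surely. By (S3), a posterior with mean at least $a$ puts no mass below $a$. This contradicts $\Pr(\theta^*<a)>0$. By (S1), every optimal policy therefore sponsors $j^*$.

\emph{Part 2.} Choose $m^0\in(0,1)^J$ such that $\rho(\cdot\mid m_1^0)/\rho(\cdot\mid m_2^0)$ is not constant. By \eqref{eq:joint}, the distributions of $\theta^*$ given $j^*=1$ and given $j^*=2$ differ. Let
\[
e_j(c)=\E[\theta^*\mid\theta^*>c,\;j^*=j,\;m^0].
\]
This function determines the corresponding distribution, because $-1/(e_j(c)-c)$ is the logarithmic derivative of $\E[\max\{0,\theta^*-c\}\mid j^*=j,m^0]$. So $e_1(c^0)\neq e_2(c^0)$ for some $c^0\in(0,1)$. Let $x^0=\E[\theta^*\mid\theta^*>c^0,m^0]$.

We next choose $G$. For $\beta\in\mathbb{R}$, let $h(z)$ be proportional to $e^{\beta z}$ and let $G=H^{1/J}$. Then $(1-H(z))/h(z)=\int_0^{1-z}e^{\beta t}\dd t$ is strictly decreasing in $z$, and $\pi_0'$ is the minimum of this function and $z$. So $\pi_0$ is S-shaped. Its threshold $\tau$ is continuous and increasing in $\beta$ and takes all values in $(0,1)$. The integral
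\[
\int_{c^0}^{x^0}\big(\pi_0'(z)-\pi_0'(x^0)\big)\dd z
\]
is continuous in $\beta$, positive when $\tau=c^0$, and negative when $\tau=x^0$. Fix $\beta$ such that it vanishes and $c^0<\tau<x^0$. The tangent to $\pi_0$ at $x^0$ then passes through $(c^0,\pi_0(c^0))$. For $s^0=\pi_0'(x^0)$, the score $y^0=y_{s^0}$ in \eqref{eq:ys} has $c(s^0)=c^0$ and $\xi(s^0)=x^0$.

Suppose that there are optimal campaigns with efficient steering along a sequence $\lambda_n\to0$. Their payoffs $\pi_n$ converge uniformly to $\pi_0$ by Lemma \ref{lem:menu}. Choose consumers $m^n\to m^0$ whose policies are optimal and efficient, and let $y^n$ be their common scores. These scores are uniformly bounded. Along a subsequence, the policies converge weakly and the scores converge uniformly. The limit is a policy for $m^0$ with $i=j^*$, and a convex $y\geq\pi_0$, such that $\E[\pi_0(x)]=\E[y(\theta^*)]$.

Let $x'$ equal $\theta^*$ when $\theta^*\leq c^0$, and $x^0$ otherwise. By Jensen's inequality,
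\[
\E[\pi_0(x)]=\E[y(\theta^*)]\geq\E[y(x')]\geq\E[\pi_0(x')]=\E[y^0(\theta^*)].
\]
So the limit policy makes \eqref{eq:weak} tight for the scores $(y^0,\dots,y^0)$. As in Step 4 of the proof of Proposition \ref{prop:censor}, $x=x^0$ exactly when $\theta^*>c^0$, almost surely. Since $\E[\theta_i\mid i,x]=x$, we get $e_1(c^0)=x^0=e_2(c^0)$, a contradiction.

\emph{Part 3.} Suppose $m_1\neq m_2$. By \eqref{eq:joint}, the distributions of $\theta^*$ given $j^*=1$ and given $j^*=2$ have a strictly monotone likelihood ratio. Hence, for all $c\in[0,1)$,
\begin{equation}\label{eq:differ}
\E[\theta^*\mid\theta^*>c,\,j^*=1,\,m]\neq\E[\theta^*\mid\theta^*>c,\,j^*=2,\,m].
\end{equation}
Fix an optimal campaign. By Lemma \ref{lem:menu}, the tangent to $\pi$ at $z$ converges to the constant $\pi(1)>\pi(z_1)$ as $z\to1$. Since $\pi$ is increasing, and strictly concave on $[z_1,1]$, there is $z_2<1$ with the following property: for $z\in(z_2,1)$, the tangent at $z$ lies strictly above $\pi$ at every other point of $[0,1]$.

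Take a consumer with $m^*>z_2$ and $m_1\neq m_2$ whose policy is optimal. Such consumers have positive mass. Let $\overline{x}=\E[\theta^*\mid m]\geq m^*$. If she is steered efficiently, with common score $y$, then
\[
W(m)=\E[y(\theta^*)\mid m]\geq y(\overline{x})\geq\pi(\overline{x}).
\]
Efficient steering also gives $\E[x\mid m]=\overline{x}$. The tangent at $\overline{x}$ then shows that $\E[\pi(x)\mid m]\leq\pi(\overline{x})$, with equality only if $x=\overline{x}$ almost surely. So $\E[\theta^*\mid j^*=j,m]=\overline{x}$ for all $j$, which contradicts \eqref{eq:differ} at $c=0$.

If $G$ is regular, take any consumer with $m_1\neq m_2$ whose policy is optimal. If she is steered efficiently, her scores $y_{s_j}$ coincide, so her slopes share a common value $s$. Step 2 of the proof of Proposition \ref{prop:censor} gives $\E[\theta^*\mid\theta^*>c(s),\,j^*=j,\,m]=\xi(s)$ for all $j$. This again contradicts \eqref{eq:differ}.
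\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:member}]
Consider any general mechanism with equilibrium menu $\hq$. An on-platform consumer generates surplus of at most $(\theta^*)^2/2$ and can secure $U(m^*)$ by declining. Each seller can secure $\oPi/J$, as before. Revenue is therefore at most
\begin{equation}\label{eq:bound}
\frac{\lambda}{2}\E\big[(\theta^*)^2\big]+(1-\lambda)P(\hq)-\lambda\int U\dd H-\oPi .
\end{equation}
Up to a constant, this is $\Pi(\hq,H)$. By Lemma \ref{lem:menu} it is maximized by $\hq^{**}$. The value computed in the proof of that lemma, for $\hq^{**}$ and for $\hq_0$, shows that the maximum is $R^{**}$.

Now consider the plan. A member who accepts the final offer obtains $2+\theta_jq-p\geq1$, gross of the deposit already paid. Any product sold at or above cost gives her at most $1/2$, so she accepts. Her expected utility from naming $(j,q,p)$ is thus $m_jq-p$, whose maximum is $U(m^*)$. She is willing to join, and she receives the efficient product. If a seller refuses, the platform honors the same guarantee through the remaining sellers. That seller cannot profitably attract a member, and it earns at most $\oPi/J$. So all sellers are willing to participate, and the plan attains \eqref{eq:bound} with $\hq=\hq^{**}$.

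Finally, take an optimal campaign. Since $\E[x\mid m]\geq m^*$ and $U$ is convex and nondecreasing, $\E[U(x)]\geq\int U\dd H$. Since $x\leq\E[\theta^*\mid m,i,X]$, we have $\E[x^2]\leq\E[(\theta^*)^2]$, with equality only if $x=\theta^*$ almost surely. Equality would give $K=F^J$ and $R^*=R^B$, contrary to Proposition \ref{prop:main}. Hence $R^*$ is strictly below \eqref{eq:bound} at the campaign's menu, and $R^*<R^{**}$.
\end{proof}

\end{document}
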